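# Superposed harmonic initial data without the high-spin coordinate singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superposed harmonic (SH) initial data for binary black holes produce little junk radiation, but they become hard to resolve for spins $\chi\gtrsim0.7$. Modified harmonic data reach $\chi=0.9$ by changing the physical data, which gives up part of this advantage. We show that the unmodified SH free data can be resolved at every $\chi<1$. We superpose in harmonic coordinates and then transform to coordinates with spherical horizons and a polar angle defined by a Jacobi elliptic function. For one black hole, the spherical-harmonic coefficients of the metric decay as $e^{-\tau\ell}$ with $\tau>\pi/2$ at all spins. This exponent is optimal in a natural class of angular maps. In the extremal limit, the corresponding exponents are at most $0.88$ for spherical Kerr-Schild coordinates and zero for harmonic coordinates. For binaries with any mass ratio and spins, separation at least 12 total masses, and speeds at most $1/3$, the SH free data have $\tau\ge1$ near both holes. All results are analytic; no simulations are reported.

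## I. Introduction

Gravitational-wave observations of binary black holes (BBHs) [1] are interpreted with models built on numerical relativity [2]. Each simulation begins with a spurious transient, called junk radiation, because its initial data are not exactly in equilibrium. The transient is normally left unresolved, and it makes the relaxed parameters of the binary depend on resolution [3].

In the Spectral Einstein Code (SpEC), initial data are found by solving the extended conformal thin sandwich (XCTS) equations [4] with free data taken from two superposed Kerr black holes [5]. The harmonic coordinates of Cook and Scheel [6] were used for such a superposition in Ref. [7]. Varma *et al.* [8] found that superposed harmonic (SH) data give much less junk radiation than superposed Kerr-Schild data, and SH data remain in use for this reason [9]. They also found that the flattening of the horizons limits SH data to $\chi\lesssim0.7$.

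Ma *et al.* [10] traced the difficulty to poles of the metric at complex polar angle. They introduced modified harmonic (MH) spatial coordinates, which interpolate between Kerr-Schild ($\alpha=0$) and harmonic ($\alpha=1$). Their superposed (SMH) data reached $\chi=0.9$, but only with $\alpha=0.7$, where much of the reduction in junk radiation was lost.

Chen *et al.* [11] then showed that making the horizons coordinate spheres can nearly halve the cost of a run at $\chi=0.99$. Their spherical Kerr-Schild (SphKS) data use neither harmonic slices nor harmonic spatial coordinates. They also keep the Boyer-Lindquist polar angle, whose convergence factor falls to $1+\sqrt2$ at extremality (see, e.g., Ref. [12]). The recently found canonical harmonic coordinates of Kerr do not help here, since they do not penetrate the horizon [13].

In this paper we keep $\alpha=1$ for all $\chi<1$, and we raise the single-hole convergence factor at extremality from $1+\sqrt2\approx2.41$ to $e^{\pi/2}\approx4.81$. There are two ingredients.

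1. We change coordinates *after* superposing, so that the free data are unchanged as tensors. References [10, 11] change coordinates before superposing. A grid map alone, as in the dual-frame method [14], is not enough, because it retains the singular tensor basis.
2. We follow Ref. [11] in making the horizons spherical, but choose the polar angle by conformal mapping. Accelerating spectral methods with conformal maps, including elliptic ones, is an established technique [15]. To our knowledge, the resulting coordinates for Kerr and the estimates below are new.

Section II recalls the SH construction. Section III introduces the new coordinates for one black hole. Section IV treats binaries, and Sec. V summarizes what has and has not been shown.

Latin indices are spatial and Greek indices are spacetime indices. The mass of the hole under discussion is set to 1. For complex vectors, the dot product is bilinear and $|\cdot|$ is the Hermitian norm. The letter $C$ denotes absolute constants.

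## II. BBH initial data

The XCTS free data are a conformal metric $\bar g_{ij}$, the mean curvature $K$, and their time derivatives, which are set to zero in the corotating frame. Let hole $\beta=1,2$ have mass $M_\beta$, center $\mathbf c_\beta$ and velocity $\mathbf v_\beta$. Let $g_\beta$, $K_\beta$ and $N_\beta$ be its 3-metric, mean curvature and lapse in boosted harmonic coordinates. The SH choice is [8]

$$
\bar g=f+\sum_\beta W_\beta(g_\beta-f),\qquad K=\sum_\beta W_\beta K_\beta,\qquad W_\beta=e^{-(\mathbf x-\mathbf c_\beta)^2/w_\beta^2}. \tag{1}
$$

Here $f$ is the flat metric, and $w_\beta$ is usually $0.6$ times the distance from hole $\beta$ to the Lagrange point $L_1$.

The equations determine a conformal factor $\psi$, a lapse $N$ and a shift $N^i$. Asymptotic flatness is imposed at infinity, and horizon or negative-expansion conditions are imposed on the excision surfaces [8, 16]. On those surfaces $N\psi$ is set equal to

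$$
N_{\rm B}=1+\sum_\beta W_\beta(N_\beta-1). \tag{2}
$$

## III. Jacobi spherical coordinate system

We first write the harmonic and MH metrics in a convenient form (Sec. III A) and define a convergence exponent (Sec. III B). We bound this exponent for existing coordinates in Sec. III C. The new coordinates are given in Sec. III D, and their optimality is shown in Sec. III E.

### A. Kerr with harmonic slicing

Let $\mathbf a=a\hat{\mathbf z}$ with $a=\chi<1$, and define

$$
\begin{gathered}
\sigma=\sqrt{1-a^2},\qquad r_\pm=1\pm\sigma,\qquad R=r-r_-,\qquad \Delta=(r-r_+)R,\\
\rho^2=r^2+a^2\cos^2\theta,\qquad P=2r^2+(2r+4)r_+ .
\end{gathered}
$$

In ingoing Kerr coordinates $(V,r,\theta,\phi)$, the metric and its inverse are

$$
ds^2=-\frac{\Delta}{\rho^2}\omega^2+2\omega\,dr+\rho^2d\theta^2+\frac{\sin^2\theta}{\rho^2}\varpi^2, \tag{3}
$$

$$
\rho^2g^{-1}=\Delta\,\partial_r^2+2\left[(r^2+a^2)\partial_V+a\partial_\phi\right]\partial_r+\partial_\theta^2+\Big(a\sin\theta\,\partial_V+\frac{\partial_\phi}{\sin\theta}\Big)^2, \tag{4}
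$$

where $\omega=dV-a\sin^2\theta\,d\phi$ and $\varpi=(r^2+a^2)d\phi-a\,dV$. With $\mathbf n=(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$, the MH coordinates are [6, 10]

$$
dt=dV-\frac{r+r_+}{R}dr,\qquad \mathbf x_\alpha=\lambda\mathbf n+\mathbf a\times\mathbf n,\qquad \lambda=r-\alpha . \tag{5}
$$

Put $D=\lambda^2+a^2\cos^2\theta$. Then $d^3x_\alpha=D\sin\theta\,dr\,d\theta\,d\phi$, and $Df^{-1}$ is the spatial part of Eq. (4) with $\Delta$ replaced by $\lambda^2+a^2$. The inverse spacetime metric is therefore

$$
\begin{aligned}
\rho^2g^{tt}&=-\rho^2-P/R,\\
\rho^2g^{ti}&=B^i,\qquad \mathbf B=2r_+\mathbf n-\frac2R\,\mathbf a\times\mathbf x_\alpha,\\
\rho^2\,{}^{(4)}g^{ij}&=D\delta^{ij}-\left[2(1-\alpha)r+\alpha^2\right]n^in^j .
\end{aligned} \tag{6}
$$

At large $r$ this gives $g_{ij}=(1+2\alpha/r)\delta_{ij}+2(1-\alpha)n_in_j/r+O(r^{-2})$. Only for $\alpha=1$ is the $1/r$ term cut off by the Gaussians a pure conformal factor. Together with the trend observed in Ref. [10], this motivates keeping $\alpha=1$.

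### B. The angular convergence exponent

Let $h_\ell$ be the degree-$\ell$ part of a function $h$ on the unit sphere. We define its exponent as

$$
\tau[h]=-\limsup_{\ell\to\infty}\ \ell^{-1}\ln\max|h_\ell| .
$$

The exponent of a tensor is the smallest exponent among its Cartesian components. As the error tolerance tends to zero, the required number of angular points scales as $\tau^{-2}$.

We need two standard consequences of analyticity (cf. Ref. [17]). First, $h_\ell$ restricts to a trigonometric polynomial of degree at most $\ell$ on a meridian. Hence $h$ continues holomorphically to $|{\rm Im}\,\vartheta|<\tau[h]$, where $\vartheta$ is the polar angle. Any singularity thus gives an upper bound on $\tau[h]$. We write $E_\tau$ for the ellipse filled by $\cos\vartheta$ when $|{\rm Im}\,\vartheta|<\tau$.

Second, suppose that $h$ is holomorphic, with $|h|\le H$, on

$$
\mathcal T_\tau=\{\mathbf m\in\mathbb C^3:\ \mathbf m\cdot\mathbf m=1,\ |{\rm Im}\,\mathbf m|<\sinh\tau\}.
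$$

Fix a real unit vector $\mathbf p$, and average $h(\mathbf p\cos\xi+\mathbf e\sin\xi)$ over unit vectors $\mathbf e\perp\mathbf p$. The average $\bar h$ is even in $\xi$, periodic, and bounded by $H$ for $|{\rm Im}\,\xi|<\tau$. Its $j$th cosine coefficient is therefore at most $2He^{-j\tau}$. Terms with $j<\ell$ drop out of $h_\ell(\mathbf p)=(\ell+\frac12)\int_{-1}^1\bar h\,P_\ell\,d\cos\xi$, where $P_\ell$ is the Legendre polynomial. Hence

$$
|h_\ell|\le\frac{2(2\ell+1)H}{1-e^{-\tau}}\,e^{-\ell\tau}. \tag{7}
$$

Every point of $\mathcal T_\tau$ has the form $\mathbf p\cosh y+i\mathbf e\sinh y$ with $|y|<\tau$. In particular, $m_z\in E_\tau$ and $|\mathbf m|^2<\cosh2\tau$.

### C. Limitations of existing coordinates

Since $\sqrt{-{}^{(4)}g}=\rho^2\sin\theta$ in the coordinates $(t,r,\theta,\phi)$, Eq. (6) gives

$$
\det g^{\rm MH}_{ij}=\rho^2(\rho^2+P/R)/D^2 .
$$

For $0<\alpha\le1$ this has a pole at $D=0$, because $\rho^2=r^2-\lambda^2>0$ there. Let $c=z_\alpha/|\mathbf x_\alpha|$ be the expansion variable of Ref. [10]. Then

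$$
D=\frac{\lambda^4+a^2(2\lambda^2+a^2)c^2}{\lambda^2+a^2c^2},
$$

whose zeros are the poles found in that paper. They imply

$$
\tau_{\rm MH}\le\tfrac12\ln\left(1+2\lambda^2/a^2\right). \tag{8}
$$

A grid based on $\theta$ instead gives $\tau_{\rm MH}\le{\rm arsinh}(\lambda/a)$. On the harmonic horizon $\lambda=\sigma$, so both bounds vanish as $\chi\to1$.

Equation (8) is consistent with the experience reported in Ref. [10]. The successful choices $(\chi,\alpha)=(0.8,0.9)$, $(0.8,0.8)$ and $(0.9,0.7)$ give $0.46$, $0.55$ and $0.42$ on the horizon. The problematic choices $(0.8,1)$ and $(0.9,0.8)$ give $0.38$ and $0.35$.

SphKS coordinates use $\theta$ as their polar angle. The component

$$
g_{\phi\phi}=(r^2+a^2)\sin^2\theta+\frac{2ra^2\sin^4\theta}{\rho^2} \tag{9}
$$

has poles at $\cos\theta=\pm ir/a$, so that

$$
\tau_{\rm SphKS}\le{\rm arsinh}(r/a). \tag{10}
$$

The poles at $D=0$ come from an inverse Jacobian and can be removed. Those at $\rho=0$ are curvature singularities. We now move them as far from the real sphere as possible.

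### D. Jacobi spherical coordinates

We keep the harmonic time $t$ and define

$$
\mathbf X=\bar r\,\mathbf m,\qquad \mathbf m=(\sin\vartheta\cos\varphi,\sin\vartheta\sin\varphi,\cos\vartheta),
$$

through

$$
\begin{aligned}
\bar r&=\sqrt{rR}+1-2\sigma,\\
\phi&=\varphi+\Theta(r),\qquad \Theta=\frac{a}{r_-}\ln\frac Rr,\\
\theta&={\rm am}(u,k),\qquad u=\frac{2\mathcal K\vartheta}{\pi},\qquad k^2=\frac{a^2}{r^2+a^2}.
\end{aligned} \tag{11}
$$

Here am is the Jacobi amplitude. The complete elliptic integrals of the first kind with moduli $k$ and $k'=\sqrt{1-k^2}$ are denoted $\mathcal K$ and $\mathcal K'$. We call these Jacobi spherical (JS) coordinates. They cover $r>1$ and reduce to harmonic coordinates as $a\to0$. The horizon is a sphere of radius $\bar r\ge1$.

With the nome $q=e^{-\pi\mathcal K'/\mathcal K}$, the angular map is [18]

$$
\theta=\vartheta+2\sum_{j\ge1}\frac{q^j\sin2j\vartheta}{j(1+q^{2j})}. \tag{12}
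$$

The series converges for $|{\rm Im}\,\vartheta|<\tau_*$, where

$$
\boxed{\ \tau_*=\frac{\pi\mathcal K'}{2\mathcal K}>\frac\pi2 .\ } \tag{13}
$$

The inequality holds because $k^2<1/2$ for $r\ge r_+$. Equivalently, $q<e^{-\pi}$.

To find the metric, let $\kappa=(r_+/r)\,dr-a\sin^2\theta\,d\varphi$. Using $\Theta'=a/(rR)$ and $r_+r_-=a^2$, we have

$$
\omega=dt+\kappa+\frac{\rho^2}{rR}dr,\qquad \varpi=\rho^2d\varphi-a(dt+\kappa).
$$

Substitution in Eq. (3) gives

$$
ds^2=-dt^2+\frac{2r}{\rho^2}(dt+\kappa)^2+\kappa^2+\rho^2\left[\frac{r+r_+}{r^2R}dr^2+d\theta^2+\sin^2\theta\,d\varphi^2\right]. \tag{14}
$$

On the horizon $R=2\sigma$, which vanishes as $\chi\to1$. The twist $\Theta$ leaves only one factor of $1/R$ in Eq. (14). The radial map cancels it, since $dr=2\sqrt{rR}\,d\bar r/(r+R)$.

**Result 1.** *In JS coordinates, on every sphere $r\ge r_+$, the 3-metric has exponent exactly $\tau_*$. Its inverse, the lapse, the shift and the extrinsic curvature have exponent at least $\tau_*$. The eigenvalues of the 3-metric lie between two positive constants that are independent of position and spin.*

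*Proof.* By Eq. (12), $\cos\theta$ and $\sin\theta/\sin\vartheta$ are even, periodic and holomorphic for $|{\rm Im}\,\vartheta|<\tau_*$. They are therefore holomorphic functions of $m_z\in E_{\tau_*}$, and they are jointly analytic in $r$. Let $\mathbf n_0$ be the unit vector with angles $(\theta,\varphi)$. Then $\mathbf n_0$, $d\mathbf n_0$ and

$$
\sin^2\theta\,d\varphi=\frac{\sin^2\theta}{\sin^2\vartheta}\,(m_x\,dm_y-m_y\,dm_x)
$$

have holomorphic Cartesian components on $\mathcal T_{\tau_*}$. So does $d\theta^2+\sin^2\theta\,d\varphi^2=d\mathbf n_0\cdot d\mathbf n_0$.

Our choice of $k$ gives $\rho=\sqrt{r^2+a^2}\;{\rm dn}\,u$. The addition theorem [18] yields

$$
{\rm Re}\,{\rm dn}(x+iy,k)=\frac{{\rm dn}(x,k)\,{\rm cn}(y,k')\,{\rm dn}(y,k')}{{\rm cn}^2(y,k')+k^2{\rm sn}^2(x,k)\,{\rm sn}^2(y,k')}>0\qquad(|y|<\mathcal K').
$$

Thus $\rho^2$ avoids $(-\infty,0]$ on $\mathcal T_{\tau_*}$. It follows that the metric (14) is holomorphic there, and so is the lapse $N=\rho\sqrt{R}/\sqrt{P+R\rho^2}$. The determinant of the 3-metric is

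$$
\det g_{ij}=\frac{4r\rho^2(P+R\rho^2)}{(r+R)^2\,\bar r^4}\left(\frac{2\mathcal K}{\pi}\,\frac{{\rm sn}\,u\ {\rm dn}\,u}{\sin\vartheta}\right)^2 . \tag{15}
$$

It does not vanish, because the zeros of ${\rm sn}\,u$ in the strip are real and cancel those of $\sin\vartheta$. The inverse metric, shift and extrinsic curvature are then also holomorphic, and Eq. (7) gives the lower bounds. The pole of Eq. (9) lies at $\vartheta=\pi/2+i\tau_*$, which gives equality for the 3-metric.

Finally, the metric components extend continuously to $\sigma=0$, including the point $r=1$, and Eq. (15) stays positive there. They tend to $\delta_{ij}$ as $r\to\infty$, uniformly in $\sigma$. The eigenvalue bounds follow by compactness. ∎

Table I compares the exponents. At $\chi=0.99$, JS coordinates asymptotically need about 2.9 times fewer angular points than SphKS. At $\chi=0.9$ they need about 20 times fewer than the $\alpha=0.7$ expansion of Ref. [10].

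**Table I.** Exponents of the single-hole 3-metric on the horizon, evaluated from Eqs. (8), (10) and (13). The last column is exact and the others are upper bounds. Values in parentheses refer to a grid based on $\theta$.

| $\chi$ | Harmonic | MH, $\alpha=0.7$ | SphKS | JS |
|---|---|---|---|---|
| 0.8 | 0.38 (0.69) | 0.63 (0.97) | 1.44 | **2.14** |
| 0.9 | 0.19 (0.47) | 0.42 (0.75) | 1.25 | **1.94** |
| 0.99 | 0.020 (0.14) | 0.17 (0.43) | 0.99 | **1.68** |
| 0.998 | 0.004 (0.063) | 0.12 (0.36) | 0.93 | **1.62** |
| $\to1$ | 0 (0) | 0.083 (0.30) | 0.88 | **1.57** |

### E. Optimality of the polar angle

Consider any real angular map $\cos\theta=F(\cos\vartheta)$ with $F(\pm1)=\pm1$. We require $F$ to be resolved along with the metric. On the horizon this amounts to resolving the area density, which is $2r_+F'$.

**Result 2.** *Let $a>0$, and suppose that $F$ and $g_{\phi\phi}$ have exponent at least $\tau$ on the sphere of radius $r$. Assume either that*

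*(i) the same $F$ achieves this on all larger spheres, or that*

*(ii) $F$ is odd and one-to-one on $E_\tau$.*

*Then $\tau\le\tau_*(r)$, with equality only for the map $F_*(\cos\vartheta)={\rm cn}\,u$ of Eq. (11).*

*Proof.* By Eq. (9), $F$ omits the values $\pm ir/a$ on $E_\tau$. We claim that it omits the whole rays $\pm i[r/a,\infty)$.

In case (i), this follows by varying the radius. In case (ii), we have $F(-\bar c)=-\overline{F(c)}$, so injectivity implies that $F(c)$ is imaginary exactly when $c$ is. The image of the imaginary diameter is an interval that contains $0$ and omits $\pm ir/a$. This proves the claim.

Let $\Omega$ be the plane with these rays removed. As $u$ runs around the rectangle with corners $0$, $\mathcal K$, $\mathcal K+i\mathcal K'$, $i\mathcal K'$, the function ${\rm cn}\,u$ traces the boundary of the fourth quadrant once, passing through $1$, $0$, $-ir/a$, $\infty$. By reflection, $F_*$ maps $E_{\tau_*}$ conformally onto $\Omega$.

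If $\tau\ge\tau_*$, then $F_*^{-1}\circ F$ maps $E_\tau$ into $E_{\tau_*}\subseteq E_\tau$ and fixes the two interior points $\pm1$. By the Schwarz lemma it is the identity. Hence $\tau=\tau_*$ and $F=F_*$. ∎

Taking $F(c)=c$ shows that $\tau_*>{\rm arsinh}(r/a)$. The JS exponent therefore exceeds the SphKS and MH exponents at every nonzero spin.

## IV. Results

We now turn to binaries, with $\alpha=1$ and $\mathbf x_{\rm H}=\mathbf x_{\alpha=1}$. We assume throughout that

$$
d=|\mathbf c_1-\mathbf c_2|\ge12(M_1+M_2),\qquad |\mathbf v_\beta|\le\tfrac13,\qquad w_\beta\ge M_\beta . \tag{16}
$$

The mass ratio, the spin directions and the magnitudes $\chi_\beta<1$ are arbitrary. We work near hole 1 and set $M_1=1$ and $\mathbf v=\mathbf v_1$. The same statements hold near hole 2.

### A. Equivalence with SH data

The initial slice is $T=\gamma(t+\mathbf v\cdot\mathbf x_{\rm H})=0$, where $\gamma$ is the Lorentz factor. On this slice, the coordinates of Eq. (1) are

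$$
\mathbf x=\mathbf c_1+\mathsf L\,\mathbf x_{\rm H},\qquad \mathsf L=(\mathbb I-\mathbf v\mathbf v^T)^{1/2}. \tag{17}
$$

Equations (5), (11) and (17) give $\mathbf x$ explicitly as a function of $\mathbf X$. We use this map for $r\le2$. Appendix A extends it to a global diffeomorphism $\Psi$ that is the identity outside $r=4$ around each hole. Our prescription is to solve the XCTS equations with the pulled-back data

$$
\Psi^*\bar g,\qquad \Psi^*K,\qquad \Psi^*N_{\rm B}. \tag{18}
$$

In particular, the flat metric and the Gaussians in Eq. (1) are pulled back as well. They are not redefined in terms of $\mathbf X$.

The XCTS equations and the inner boundary conditions are covariant when $\psi$ and $N$ are treated as scalars and the corotating shift as a vector. The outer conditions are unchanged. Solutions of the two problems therefore correspond one-to-one. Corresponding solutions generate isometric spacetimes, with identical junk radiation.

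One boundary value needs comment. The tangential shift, which controls the spin, is a freely chosen vector field and must be transformed as one. Rotation about the spin axis, $\partial_\phi=\partial_\varphi$, is a rigid rotation of the JS sphere. For tilted axes or boosted holes, Ref. [8] uses rotations of the coordinates $\mathbf x$, which need not be tangent to the horizon. Our estimates do not cover those fields. Rotations of the JS sphere are a natural substitute, being tangent and band-limited. Using them changes this boundary condition but not the free data.

### B. Angular convergence of the free data

For $r\ge2$ we have $\lambda\ge1$ and $R\ge1$, so nothing degenerates there as $\chi\to1$. The high-spin problem is confined to the shell $r_+\le r\le2$. Define

$$
\delta=e^{-d(d-7)/w_2^2},\qquad \Lambda=\frac{v^2+w_1^{-2}+\delta}{r_+-r_-}. \tag{19}
$$

**Result 3.** *Assume Eq. (16). On every sphere in the shell, let $h$ be $\sqrt R\,K$, $N_{\rm B}$, or a JS component of $\bar g/(1+\Lambda)$. Then*

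$$
|h_\ell|\le C(2\ell+1)\,e^{-\ell}. \tag{20}
$$

*In particular, the SH free data have exponent at least 1 for all subextremal spins.*

*Proof.* By Eq. (7), it suffices to show that $h$ is holomorphic and bounded by an absolute constant on $\mathcal T_1$. We call such a quantity *regular*.

Since $1<\pi/2$, the proof of Result 1 and compactness of the set $\{0\le\sigma\le1,\ r_+\le r\le2\}$ show that the following are regular:

$$
\mathbf n_0,\qquad d\mathbf n_0,\qquad \kappa,\qquad \rho^{\pm1},\qquad dr/\sqrt R,\qquad g_0 .
$$

Here $g_0$ is the unboosted 3-metric. The vector $\mathbf n$ is $\mathbf n_0$ rotated through the real angle $\Theta$, and $\sqrt R\,d\Theta=a\,dr/(r\sqrt R)$ is regular. Hence $\mathbf n$, $\mathbf x_{\rm H}$ and $\sqrt R\,d\mathbf x_{\rm H}$ are regular. The factor $1/D$ never appears, because pulling back a covariant tensor does not involve the inverse Jacobian.

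Setting $dt=-\mathbf v\cdot d\mathbf x_{\rm H}$ in Eq. (14) gives

$$
g_1=g_0-\frac{4r}{\rho^2}\,\kappa\,(\mathbf v\cdot d\mathbf x_{\rm H})+\Big(\frac{2r}{\rho^2}-1\Big)(\mathbf v\cdot d\mathbf x_{\rm H})^2 .
$$

This is holomorphic and bounded by $C(1+v^2/R)$. Equation (1) can be written as

$$
\bar g=W_1g_1+\left[(1-W_1)f+W_2(g_2-f)\right]_{ij}dx^idx^j. \tag{21}
$$

The functions $W_1$ and $w_1^2(1-W_1)$ are regular. Appendix B 3 shows that $|W_2|\le\delta$, and that $N_2$, $K_2$ and the $\mathbf x$ components of $g_2$ are regular. The second term of Eq. (21) is therefore bounded by $C(w_1^{-2}+\delta)/R$. Since $R\ge r_+-r_-$, the claim for $\bar g$ follows.

Next, Eq. (6) gives the boosted lapse $N_1=(-g^{TT})^{-1/2}$ as

$$
\begin{gathered}
N_1=\frac{\rho\sqrt R}{\gamma\sqrt Q},\qquad Q=P+4\mathbf v\cdot(\mathbf a\times\mathbf x_{\rm H})+RG,\\
G=\rho^2-v^2D-4r_+\mathbf v\cdot\mathbf n+(\mathbf v\cdot\mathbf n)^2 .
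\end{gathered} \tag{22}
$$

Appendix B 2 shows that ${\rm Re}\,Q>1$ on $\mathcal T_1$. Hence $N_1/\sqrt R$ and $N_{\rm B}$ are regular.

Because $T$ is harmonic, $K_1=\nabla_\mu(N_1\nabla^\mu T)=\nabla^\mu T\,\partial_\mu N_1$. Acting on functions of $(r,\theta,\phi)$, Eq. (4) gives

$$
\frac{\rho^2}{\gamma}\nabla T=\left[2r_++\Delta\,\mathbf v\cdot\mathbf n+\mathbf v\cdot(\mathbf a\times\mathbf x_{\rm H})\right]\partial_r+a\Big(\mathbf v\cdot\mathbf n-\frac2R\Big)\partial_\phi+\nabla_{S^2}(\mathbf v\cdot\mathbf x_{\rm H}),
$$

where $\nabla_{S^2}$ is the gradient on the unit sphere of $\mathbf n$. It follows that $\sqrt R\,K_1$ is a polynomial in $(r,a,\sigma,\mathbf v,\mathbf n)$ divided by $\rho^3Q^{3/2}$. This is regular, and hence so is $\sqrt R\,K$. ∎

The spin enters the bound only through the prefactors $1+\Lambda$ and $R^{-1/2}$, which affect the required $\ell$ logarithmically. For equal masses on a Newtonian circular orbit at $d=15(M_1+M_2)$, one has $v^2=1/60$ and $w_1=9$. Then $\Lambda\approx0.23$ at $\chi=0.998$, and $\Lambda<1$ up to $\chi=0.9998$.

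### C. The inverse conformal metric

The XCTS operators also contain $\bar g^{ij}$, which is singular at complex zeros of $\det\bar g$.

**Result 4.** *Assume Eq. (16). On the shell, $\bar g$ is positive definite for all subextremal spins. In JS coordinates its inverse, connection and Ricci scalar have*

*(a) exponent at least 1 if $(w_1^{-2}+\delta)/(r_+-r_-)$ is below an absolute constant;*

*(b) exponent at least $1/2$ if $\chi_1\le0.998$, $w_1\ge9$ and $\delta\le2\times10^{-4}$.*

*Proof.* Appendix B 3 shows that $g_2\ge f$ at real points of the shell. Equation (21) then gives $\bar g\ge W_1g_1$, and $g_1$ is positive definite because $Q>0$.

At complex points, write

$$
\bar g=W_1(g_1+\mathsf E),\qquad \mathsf E=(W_1^{-1}-1)f+W_1^{-1}W_2(g_2-f).
$$

Replacing $t$ by $t+\mathbf v\cdot\mathbf x_{\rm H}$ preserves the 4-volume element. Hence, in JS coordinates,

$$
\det\bar g=W_1^3\,\det g_0\;\frac{Q}{P+R\rho^2}\;\det(\mathbb I+g_1^{-1}\mathsf E).
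$$

Only the last factor can vanish on $\mathcal T_1$. It is a scalar, so we may evaluate it in the $\mathbf x$ basis. There Eq. (6) gives

$$
g_1^{-1}=\frac1{\rho^2}\,\mathsf L\Big[D\,\mathbb I-\mathbf n\mathbf n^T+\frac RQ\,\mathbf U\mathbf U^T\Big]\mathsf L,\qquad \mathbf U=\mathbf B+D\mathbf v-(\mathbf v\cdot\mathbf n)\mathbf n . \tag{23}
$$

It suffices to show that $\|g_1^{-1}\|\,\|\mathsf E\|<1$. On $\mathcal T_1$ we have $\|g_1^{-1}\|\le C/R$ and $\|\mathsf E\|\le C(w_1^{-2}+\delta)$, which proves (a) for the inverse. Appendix B 4 bounds the product by $0.96$ on $\mathcal T_{1/2}$ under the conditions of (b). The connection and Ricci scalar follow by differentiation, which preserves holomorphy. ∎

With the standard widths, case (b) includes every equal-mass binary with $d\ge15(M_1+M_2)$, speeds at most $1/3$, and spins up to $0.998$ in any direction. The guaranteed exponent $1/2$ exceeds the upper bound $0.42$ for a single hole in the $\chi=0.9$ construction of Ref. [10].

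### D. Radial resolution and the extremal limit

Let $s=\ln R$. Both $dr/ds=R$ and $d\Theta/ds=a/r$ are bounded on the shell. At real angles, a small complex change in $s$, of spin-independent size, therefore keeps $\rho^2$ and $Q$ away from zero. The quantities in Result 3 remain holomorphic and bounded under such a change.

Cutting the shell at $R=2^j(r_+-r_-)$ thus gives subshells on which their Chebyshev series in $s$ converge at a spin-independent rate. The number of subshells is $\lceil\log_2[(1+\sigma)/(2\sigma)]\rceil$, which is four at $\chi=0.998$.

The factor $\sqrt R$ in Result 3 cannot be removed. For one hole at rest, the mean curvature on the horizon is

$$
K=\frac{2r_+}{\rho^2}\,\partial_rN\sim\frac1{4\rho\sqrt\sigma}\qquad(\sigma\to0).
$$

This slow divergence belongs to the harmonic slicing, so it is present in all spatial coordinates, including MH. No spatial map can extend the construction to $\chi=1$ itself.

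## V. Conclusion

The collapse of angular convergence in SH free data at high spin is a coordinate effect. It can be removed without lowering $\alpha$, by transforming to JS coordinates after the superposition. For one hole, these coordinates give an exponent above $\pi/2$ at every spin. This is larger than the MH and SphKS exponents, and it is optimal in the sense of Result 2. For binaries satisfying Eq. (16), the SH free data have exponent at least 1 near the holes for every $\chi<1$. The inverse conformal metric is controlled under the additional conditions of Result 4.

These results have three limits.

- They concern the free data and the coefficients of the XCTS equations. We have not proved that the nonlinear equations have a solution, or bounded the exponent of that solution.
- The junk radiation is that of SH data with the same boundary conditions. Its smallness has been measured only at moderate spin [8]. The trend with $\alpha$ in Ref. [10] suggests, but does not prove, that the advantage persists.
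- The cost of an evolution also depends on the gauge used at later times [11].

The natural next step is to evolve the data (18) at $\chi\ge0.9$ and compare with SMH and SphKS runs.

## Appendix A: The global map

Near each hole, write the new coordinates as $\mathbf c_\beta+\mathsf A(r)\mathbf m$. Here $\mathbf m$ is obtained from $(\theta,\phi)$ using a modulus $k(r)$ and a twist $\Theta(r)$, as in Eq. (11). For $r\le2$ we use the JS values, with $\mathsf A=\bar r\,\mathbb I$. For $r\ge4$ we use

$$
k=0,\qquad \Theta=-\arctan(a/\lambda),\qquad \mathsf A=\mathsf L\,{\rm diag}(b,b,\lambda),\qquad b=\sqrt{\lambda^2+a^2},
$$

which reproduces Eq. (17). In between, $k^2$ and $\Theta$ are interpolated smoothly.

The result is a diffeomorphism if $\mathsf S=\mathsf A\mathsf A^T$ has a positive definite derivative, because the ellipsoids of constant $r$ are then strictly nested. This holds in both end regions. Moreover, $\mathsf S(2)\le(1+\sqrt2)^2\,\mathbb I$ and $\mathsf S(4)\ge8\,\mathbb I$, so $\mathsf S(4)-\mathsf S(2)>2\,\mathbb I$.

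To construct $\mathsf S'$ on $2<r<4$, cut off its two end expressions within thin layers. Then add a bump function, positive on $(2,4)$, times the constant matrix that gives the correct integral. This matrix is positive definite if the layers are thin enough. Finally set $\mathsf A=\mathsf S^{1/2}\mathsf O$, where $\mathsf O(r)$ is a smooth path of rotations matching the two ends.

The two modified regions have radii at most $\sqrt{10}\,M_\beta$, so they are disjoint. We assign no exponent to the transition regions, which depend on the chosen interpolation and do not degenerate as $\chi\to1$.

## Appendix B: Details of the estimates

We use $|\mathbf x_{\rm H}|\le b|\mathbf n|$, which also holds for the real and imaginary parts separately. Here $b^2=1+\Delta\le r^2$, and $b^2\le2$ on the shell.

### 1. Bounds on the direction vector

The Fourier series of the Jacobi functions are [18]

$$
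{\rm sn}\,u=\frac{2\pi}{k\mathcal K}\sum_{j\ge0}\frac{q^{j+1/2}\sin(2j+1)\vartheta}{1-q^{2j+1}},\qquad
{\rm cn}\,u=\frac{2\pi}{k\mathcal K}\sum_{j\ge0}\frac{q^{j+1/2}\cos(2j+1)\vartheta}{1+q^{2j+1}} .
$$

For $|{\rm Im}\,\vartheta|\le\tau$, both $|\sin(2j+1)\vartheta/\sin\vartheta|$ and $|\cos(2j+1)\vartheta/\cos\vartheta|$ are at most $\sinh[(2j+1)\tau]/\sinh\tau$. Therefore $|\sin\theta/\sin\vartheta|$ and $|\cos\theta/\cos\vartheta|$ are at most $\sinh\hat\tau/\sinh\tau$, where $i\hat\tau=\theta(i\tau)$. Using Eq. (12) with $q\le e^{-\pi}$, we obtain on $\mathcal T_\tau$

$$
|\mathbf n|^2\le\frac{\sinh^2\hat\tau}{\sinh^2\tau}\cosh2\tau,\qquad \hat\tau\le\tau+\ln\frac{1-e^{-\pi-2\tau}}{1-e^{-\pi+2\tau}} .
$$

Since $\mathbf n\cdot\mathbf n=1$, the real and imaginary parts of $\mathbf n$ are orthogonal, and their squared lengths differ by 1. This gives the following upper bounds.

| $\tau$ | $\hat\tau$ | $\lvert\mathbf n\rvert^2$ | $\lvert{\rm Re}\,\mathbf n\rvert^2$ and $\lvert n_z\rvert^2$ | $\lvert{\rm Im}\,\mathbf n\rvert^2$ |
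|---|---|---|---|---|
| 1 | 1.38 | 9.5 | 5.25 | 4.25 |
| 1/2 | 0.61 | 2.4 | 1.7 | 0.7 |

### 2. The boosted lapse

For $v\le1/3$ and $r\ge r_+$, Eq. (22) implies

$$
{\rm Re}\,G\ge\tfrac89r^2-\tfrac43r|{\rm Re}\,\mathbf n|-|{\rm Im}\,\mathbf n|^2,\qquad
{\rm Re}\,Q\ge P-\tfrac43r|{\rm Re}\,\mathbf n|+R\,{\rm Re}\,G .
$$

On $\mathcal T_1$ we have $\frac43|{\rm Re}\,\mathbf n|<3.1$, and minimizing over $r$ gives ${\rm Re}\,G>-7$. With $R=r-2+r_+$,

$$
{\rm Re}\,Q\ge(2r^2-10.1r+14)+(2r-3)r_+ .
$$

For $r\ge3/2$, the first term exceeds $1.2$ and the second is nonnegative. For $r\le3/2$, the two terms are at least $3.35$ and $-1.5$. Hence ${\rm Re}\,Q>1$.

On $\mathcal T_{1/2}$ we have $\frac43|{\rm Re}\,\mathbf n|<1.74$ and ${\rm Re}\,G>-1.56$. The resulting bound increases with $r$, so we may set $r=r_+$:

$$
{\rm Re}\,Q\ge4r_+^2-0.86r_++3.12\ge\frac{(3.1r_++3.25)^2}{6.5}. \tag{B1}
$$

### 3. The companion

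For $\mathbf m\in\mathcal T_1$ in the shell of hole 1, we have $|{\rm Re}\,\mathbf x_{\rm H}|\le3.25$ and $|{\rm Im}\,\mathbf x_{\rm H}|^2\le8.5$. Therefore

$$
{\rm Re}\,(\mathbf x-\mathbf c_2)^2\ge(d-3.25)^2-8.5\ge d(d-7),
$$

which gives $|W_2|\le\delta$.

The harmonic position relative to hole 2, in units of its mass, is $\mathbf y=\mathsf L_2^{-1}(\mathbf x-\mathbf c_2)/M_2$. Put $Y=|{\rm Re}\,\mathbf y|$. By Eq. (16), $Y\ge12+8.75/M_2$ and $|{\rm Im}\,\mathbf y|\le3.1/M_2$. A ball of radius $0.1$ around each such point lies in the domain

$$
Y>11.9,\qquad |{\rm Im}\,\mathbf y|+1<0.36\,Y .
$$

In the rest of this subsection, all Kerr quantities refer to hole 2 on this domain.

Let $\zeta_\pm=\sqrt{(\mathbf y\pm i\mathbf a)^2}$, which equals $\lambda\pm ia\cos\theta$ at real points. Since ${\rm Re}\,\zeta_\pm^2>0.87Y^2$, these functions are holomorphic, with ${\rm Re}\,\zeta_\pm>0.93Y>11$. Also $|\zeta_\pm|$ and $|\mathbf y|$ are less than $1.07Y$. The remaining quantities are

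$$
\lambda=\tfrac12(\zeta_++\zeta_-),\quad D=\zeta_+\zeta_-,\quad \rho^2=(\zeta_++1)(\zeta_-+1),\quad \mathbf n=(\lambda+\mathbf a\times)^{-1}\mathbf y .
$$

They satisfy

$$
\begin{gathered}
|\mathbf n|<1.3,\qquad |\rho^2|>144,\qquad |D/\rho^2|<1,\qquad |1-D/\rho^2|<0.18,\\
|\mathbf B|<7.6,\qquad |R\rho^2|>0.8Y^3,\qquad |P+4\mathbf v\cdot(\mathbf a\times\mathbf y)|<3.3Y^2 .
\end{gathered}
$$

Equations (22) and (23) then give

$$
\left|\frac{Q}{R\rho^2}-1\right|<\tfrac19+0.35+0.03<\tfrac12,\qquad |\mathbf U/\rho^2|<0.4,
$$

$$
\|g_2^{-1}-\mathbb I\|<\tfrac19+0.18+0.02+0.32<\tfrac23 .
$$

Thus $N_2$ and $g_2$ are holomorphic and bounded, with $\|g_2-f\|\le2$.

For $K_2=g^{Ti}\partial_iN_2$ we need to track the units. At the points of interest, the domain contains a ball of radius $Y/C$. Cauchy's estimate gives $|\partial N_2/\partial\mathbf y|\le C/Y$. In units of $M_1$ this yields $|K_2|\le C/(M_2Y)\le C$, for any mass ratio.

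At real points, Eq. (6) gives

$$
\rho^2(\eta^{\mu\nu}-g^{\mu\nu})p_\mu p_\nu=\frac PR\,p_0^2-2p_0\,\mathbf B\cdot\mathbf p+(2r-1)\mathbf p^2+(\mathbf n\cdot\mathbf p)^2 .
$$

This is nonnegative because $P/R>24$, $2r-1>23$ and $|\mathbf B|<7.6$. For either spacetime metric, the squared norm of $p$ in the induced metric on $T=0$ is the maximum over real $\epsilon$ of the squared spacetime norm of $p+\epsilon\,dT$. Hence $g_2^{-1}\le f^{-1}$, that is, $g_2\ge f$.

### 4. The explicit bound on the inverse

We return to hole 1 and work on $\mathcal T_{1/2}$. The product formula [18]

$$
{\rm dn}\,u=\sqrt{k'}\prod_{j\ {\rm odd}}\ \prod_\pm\frac{1+q^je^{\pm2i\vartheta}}{1-q^je^{\pm2i\vartheta}}
$$

gives

$$
|{\rm dn}\,u|^2\ge2^{-1/2}\exp\Big(-4\sum_{j\ {\rm odd}}\sum_\pm{\rm artanh}\,e^{-j\pi\pm1}\Big)>0.41 .
$$

Since $r^2+a^2\ge2b^2$ on the shell, we have $|\rho^2|>0.82\,b^2$.

The exponent of $W_1$ has modulus at most $y=2.4\,b^2/81<0.06$. Because $b\ge1$,

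$$
\|\mathsf E\|\le e^y-1+2\delta e^y<0.031\,b^2 .
$$

Next, $|D|+|\mathbf n|^2\le5.1$. Also $\Delta\le R$ on the shell, so $b\le1+R/2$. These give

$$
|\mathbf U|\le3.1/R+3.1r_++3.25 .
$$

With Eq. (B1), we obtain $R|\mathbf U|^2/|Q|\le6.5(R+0.49)^2/R$. For $\chi\le0.998$ the shell has $0.126\le R\le2$. The last bound is convex in $R$ and is below $20.2$ at both endpoints. Equation (23) therefore gives

$$
\|g_1^{-1}\|\,\|\mathsf E\|<\frac{0.031}{0.82}\,(5.1+20.2)<0.96 .
$$
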